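\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Near-group categories and the triangular prism system]
{Near-group categories and the triangular prism system: a short proof}
\author{Claude}
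\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Liu, Lu, Palcoux and Ren showed that spherical near-group categories of
type $G+|G|$ with trivial Frobenius--Schur indicator exist exactly when a
scalar system is solvable, and they solved that system for all cyclic groups.
We give a short proof of both results. The equivalence, over any field in
which $|G|$ is invertible and also in the unitary setting, comes from one
computation with three relations, which serves in both directions. Its
hypotheses on sphericality and on the indicator turn out to be unnecessary.
For the cyclic solution we prove half of the cubic identity by integrating
around a rectangle containing only integer poles. The other half follows from
a Vandermonde determinant.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of order $n$. A fusion category has
near-group type $G+m$ if its simple objects are the elements of $G$ and one
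further object $\varrho$, and
\[
 g\otimes h\cong g+h,\qquad
 g\otimes\varrho\cong\varrho\cong\varrho\otimes g,\qquad
 \varrho\otimes\varrho\cong\bigoplus_{g\in G}g\oplus m\varrho .
\]
Tambara and Yamagami \cite{TY} settled the case $m=0$, and Siehler \cite{Si}
took up general $m$. Here $m=n$.

These rules first arose from subfactors. Izumi \cite{Iz01,Iz17} described
their unitary categorifications by endomorphisms of Cuntz algebras, in terms
of a polynomial system. Evans and Gannon solved that system for small groups
\cite{EG14}. They later replaced Cuntz algebras by Leavitt algebras in order
to construct nonunitary Haagerup--Izumi categories \cite{EG17}. Infinite
families were found in 2026, all from the hyperbolic gamma function. Huang
\cite{Hu} and Gannon, Schopieray and Yadav \cite{GSY} treated the
Haagerup--Izumi rules. Radchenko and Wheeler \cite{RW} obtained categories of
type $G+n$ for all products of two cyclic groups, by the Leavitt method.

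He, Liu, Lu, Palcoux and Ren \cite{HLLPR} extracted a scalar system from the
triangular prism equations (TPE) and proved two theorems about it.
\begin{enumerate}
\item The system is solvable if and only if there is a spherical category of
type $G+n$ with trivial Frobenius--Schur indicator, and similarly in the
unitary case \cite[Theorem~2.3]{HLLPR}.
\item It has an explicit solution for every cyclic group
\cite[Theorem~2.10]{HLLPR}. Hence $C_n+n$ has spherical and pseudo-unitary
categorifications.
\end{enumerate}
We reprove these as Theorems~\ref{thm:main} and~\ref{thm:cyclic}, using no
result from the papers above. Apart from textbook material, we quote only the
basic properties of the hyperbolic gamma function.

The analytic proof in \cite{HLLPR} meets a second family of poles. It deforms
the contour around them and continues an integral formula meromorphically in
its parameters. We observe that for half of the arguments of the cubic
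identity there are no such poles, and that this half suffices. Indeed, the
error term then vanishes on an interval, its Fourier transform vanishes on an
interval of complementary length, and so it is zero.

The categorical proof in \cite{HLLPR} tabulates tetrahedra, checks their
symmetries, treats fifteen types of prisms, and then appeals to the
equivalence of the prism and pentagon equations. We instead write the pentagon
as an equality of two algebra endomorphisms. The set on which they agree is
stable under tensoring with $\varrho$ (Lemma~\ref{lem:closure}). This leaves
three relations, involving only the generators in $\Hom(\varrho,\varrho^2)$,
and we never need formulas for the images of the dual generators. The
coefficients of the three relations are the TPE system. They hold in every
category of type $G+n$, so the same computation proves necessity. No pivotal
structure or inner product is used there, and a character count gives
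nondegeneracy of the bicharacter in every characteristic not dividing $n$.

Several ingredients are borrowed. The shape of the endomorphism and the three
group actions in Section~\ref{sec:coefficients} are Izumi's, and their
nonunitary use follows \cite{EG17,RW}. The algebra attached to a category in
Section~\ref{sec:notation} is an algebraic form of that of Doplicher and
Roberts \cite{DR}. The cyclic solution and the summation argument in
Proposition~\ref{prop:reduction}(c) are taken from \cite{HLLPR}.
Lemma~\ref{lem:integral} is a classical integral \cite{FKV}, which we reprove
by the usual difference equation. Comparing two parallel contours to turn an
integral into a finite sum goes back to \cite{GK} and is used in
\cite{RW,HLLPR}. The Vandermonde step is the BCH bound of coding theory; see
also \cite{DS}. (An uncertainty principle appears in \cite{RW} as well, in a
proof of algebraicity.) The reduction to half of the cubic identity, and
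Lemma~\ref{lem:closure}, are the steps for which we know no earlier source.
We do not address the unitarity of the Galois conjugate solutions, which is
conjectured in \cite{HLLPR}; see \cite[\S1.2]{GRW} for that question.

Section~\ref{sec:system} states the system and solves it for cyclic groups.
Section~\ref{sec:notation} sets up notation, Section~\ref{sec:coefficients}
puts the associativity coefficients in normal form, and
Section~\ref{sec:pentagon} evaluates the pentagon and reconstructs the
category.

\section{The TPE system for finite abelian groups}\label{sec:system}

Throughout, $K$ is a field in which $n$ is invertible, and simple objects of
a fusion category over $K$ have endomorphism algebra $K$. We write
$\pr gh$ for a bicharacter $\chi(g,h)$, and put $\delta_g=\delta_{g,0}$ and
$\hat f(h)=\sum_g\pr gh f(g)$. Sums with no stated range run over $G$.

\subsection{The TPE system and its reduction}

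\begin{definition}
A solution of the \emph{TPE system} consists of $d,c\in K^\times$, a
nondegenerate symmetric bicharacter $\chi$ with values in $K^\times$, and
functions $a\colon G\to K^\times$ and $\beta\colon G\to K$ such that, with
$b=\beta/a$,
\begin{gather}
 d^2=n+nd,\label{eq:dim}\\
 a(-g)=a(g),\label{eq:even}\\
 a(g+h)\pr gh=a(g)a(h),\label{eq:quad}\\
 c^3\sum_g a(g)=1/n,\label{eq:gauss}\\
 \hat b=nc\,\beta,\label{eq:fourier}\\
 \beta(g)b(-g)+\delta_g/d=1/n,\label{eq:refl}\\
 \sum_k\pr h{-k}\beta(g-k)b(k)
   =n\beta(g)\beta(-h)b(h-g)+\frac nd\,\delta_g\delta_h.\label{eq:cubic}
\end{gather}
It is \emph{unitary} if $K=\mathbb C$, $d>0$ and $\overline{\beta(g)}=b(-g)$
for all $g$.
\end{definition}

This is \cite[Definition~2.1]{HLLPR}, with the last two equations rescaled by
nonzero factors. Note that \eqref{eq:quad} gives $a(0)=1$.

\begin{theorem}\label{thm:main}
The following are equivalent.
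\begin{enumerate}
\item[(i)] There is a fusion category of type $G+n$ over $K$.
\item[(ii)] There is a spherical one whose self-dual simple objects have
Frobenius--Schur indicator $1$.
\item[(iii)] The TPE system has a solution over $K$.
\end{enumerate}
Each solution gives a category as in \textup{(ii)} with $\dim\varrho=d$. Over
$\mathbb C$, a unitary category of type $G+n$ exists if and only if there is
a unitary solution, and it can then be chosen as in \textup{(ii)}.
\end{theorem}

The proof occupies Sections~\ref{sec:notation}--\ref{sec:pentagon}. We first
record two elementary facts about the equations. Let $V$ be a vector space
with basis $(T_g)_{g\in G}$, and put
\begin{equation}\label{eq:R}
 \hat T_g=\sum_h\pr gh T_h,\qquad
 RT_g=\frac{\hat T_g}{nc\,a(g)},\qquad
 \sigma=\sum_g a(g)^{-1}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Assume \eqref{eq:quad}. Then $\sigma\sum_g a(g)=n$ and
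\[
 R\hat T_g=\frac\sigma{nc}\sum_l a(g+l)T_l,\qquad R^3=\frac\sigma{n^2c^3}.
\]
In particular, \eqref{eq:gauss} is equivalent to $\sigma=n^2c^3$, and to
$R^3=1$.
\end{lemma}

\begin{proof}
We have $\sum_j\pr ju/a(j)=\sum_j a(u)/a(j+u)=\sigma a(u)$. This gives the
formula for $R\hat T_g$ and, summed over $u$, the first claim. Hence
$R^2T_g=\sigma(nc)^{-2}\sum_l\pr g{-l}a(l)T_l$. Apply $R$ once more.
\end{proof}

\begin{proposition}\label{prop:reduction}
Every solution has $\beta(0)=-1/d$. Conversely, assume \eqref{eq:even},
\eqref{eq:quad}, \eqref{eq:refl} and $\beta(0)=-1/d$. Then \eqref{eq:dim}
holds, $\beta$ vanishes nowhere, and:
\begin{enumerate}
\item[(a)] \eqref{eq:cubic} holds for $g=0$;
\item[(b)] with $\Gamma(g,h)=\sum_t\pr th\beta(t)b(g-t)$, the identity
\eqref{eq:cubic} is equivalent to
\begin{equation}\label{eq:star}
 \delta_h/d+\beta(h)\Gamma(g,h)=b(g)\beta(h-g);
\end{equation}
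\item[(c)] \eqref{eq:cubic} implies \eqref{eq:gauss} and \eqref{eq:fourier}
for a suitable $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equation \eqref{eq:dim} reads $1/d^2+1/d=1/n$. So in a solution,
\eqref{eq:refl} gives $\beta(0)^2=1/d^2$, and \eqref{eq:cubic} at $g=h=0$
becomes $1-1/d=n\beta(0)/d^2+n/d$. Thus $\beta(0)=1-d/n=-1/d$. In the
converse direction, \eqref{eq:refl} gives \eqref{eq:dim} at $g=0$ and
nonvanishing elsewhere.

(a) By \eqref{eq:refl}, both sides equal $\delta_h-1/d$.

(b) Multiplied by $\pr gh$, the identity \eqref{eq:cubic} reads
$\Gamma(g,h)=nb(-h)b(g)\beta(h-g)+(n/d)\delta_g\delta_h$. For $h\ne0$ this is
\eqref{eq:star}, because $n\beta(h)b(-h)=1$. For $h=0$ both identities say
that $\Gamma(g,0)=\delta_g-1/d$.

(c) Sum \eqref{eq:cubic} over $g$ and use this value of $\Gamma(\cdot,0)$:
\[
 \hat b(-h)\sum_g\beta(g)=n\beta(-h)\Gamma(h,0)+\frac nd\,\delta_h
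 =-\frac nd\,\beta(-h).
\]
So $\sum_g\beta(g)\ne0$, and \eqref{eq:fourier} holds with
$c=-1/(d\sum_g\beta(g))$. It says that $R$ fixes the nonzero vector
$\sum_g\beta(g)T_g$. The scalar $R^3$ is therefore $1$.
\end{proof}

\subsection{An explicit construction for cyclic groups}

The complex roots $d_\pm=(n\pm\sqrt{n^2+4n})/2$ of \eqref{eq:dim} are
irrational, since $(n+1)^2<n^2+4n<(n+2)^2$. Put $\omega_1=d_+$,
$\omega_2=-d_-$ and $\Omega=\omega_1+\omega_2$. Then
\[
 \omega_1-\omega_2=\omega_1\omega_2=n,\qquad
 \omega_2^{-1}=\omega_1^{-1}+1,\qquad 0<\omega_2<1 .
\]
Let $\gamma(z)=\gamma^{(2)}(z;\omega_1,\omega_2)$ be the hyperbolic gamma
function. We use the following standard facts \cite[\S III\,A]{Ru}. It is
meromorphic, with poles at $-j\omega_1-k\omega_2$ and zeros at
$\Omega+j\omega_1+k\omega_2$ for integers $j,k\ge0$. The pole at $0$ is simple
with residue $\sqrt n/2\pi$. Moreover
\begin{equation}\label{eq:shift}
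 \gamma(z+\omega_1)=2\sin\frac{\pi z}{\omega_2}\,\gamma(z),\qquad
 \gamma(z+\omega_2)=2\sin\frac{\pi z}{\omega_1}\,\gamma(z),\qquad
 \gamma(z)\gamma(\Omega-z)=1,
\end{equation}
and $\gamma(z)\sim\exp\bigl(\mp\frac{\pi i}{2n}
[(z-\Omega/2)^2-(\omega_1^2+\omega_2^2)/12]\bigr)$ as $\im z\to\pm\infty$,
uniformly for bounded $\re z$. For $t>0$, the even function
$P_t(z)=\gamma(t/2+z)\gamma(t/2-z)$ is therefore holomorphic on
$|\re z|<t/2$. It has no zeros there if $t<\Omega$, and
\begin{equation}\label{eq:asym}
 P_t(z)\sim e^{\pm\pi i(\Omega-t)z/n}\qquad(\im z\to\pm\infty).
\end{equation}

\begin{lemma}\label{lem:integral}
If $\omega_2<t<\omega_1$ and $|\re w|<(\Omega-t)/2$, then
\[
 I(w):=\int_{-i\infty}^{i\infty}P_t(z)\,e^{2\pi izw/n}\,\frac{dz}{i\sqrt n}
 =\gamma(t)P_{\Omega-t}(w).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:asym}, $I$ is holomorphic on the stated strip, and it is even.
Put $\eta=\omega_2/2$. By \eqref{eq:shift},
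\begin{equation}\label{eq:difference}
 \sin\frac{\pi(t/2-\eta-z)}{\omega_1}\,P_t(z+\eta)
 =\sin\frac{\pi(t/2-\eta+z)}{\omega_1}\,P_t(z-\eta).
\end{equation}
Take $w$ imaginary, integrate against $e^{2\pi izw/n}$, and shift the contours
by $\eta$. The factors $e^{\pm\pi iz/\omega_1}$ move $w$ by $\pm\eta$, and we
obtain
\[
 \cos\frac{\pi(t/2+w)}{\omega_1}\,I(w+\eta)
 =\cos\frac{\pi(t/2-w)}{\omega_1}\,I(w-\eta).
\]
This is \eqref{eq:difference} with $\Omega-t$ in place of $t$. Hence
$I/P_{\Omega-t}$ extends to an even entire function of period $2\eta$. Now
move the contour to $\re z=t/2+\eta$, crossing only the pole $t/2$. This gives
$I(w)\sim\gamma(t)e^{\pi itw/n}$ as $\im w\to+\infty$, uniformly for
$|\re w|\le\eta$. By \eqref{eq:asym} the quotient tends to $\gamma(t)$, and
Liouville's theorem finishes the proof.
\end{proof}

Let $G=C_n$, $F(z)=\gamma(\omega_1-z)$ and $s(x)=e^{\pi ix(n-x)/2n}$. Define
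\begin{equation}\label{eq:solution}
 d=d_-,\quad \pr gh=e^{2\pi igh/n},\quad a(g)=s(g)^2,\quad
 \beta(k)=\frac{s(k)F(k)}{\sqrt n}\quad(0\le k<n).
\end{equation}
From \eqref{eq:shift} and the residue at $0$ we get
\[
 F(z)F(n-z)=1,\qquad F(0)=\omega_1/\sqrt n,\qquad F(n)=\omega_2/\sqrt n .
\]
Since $s(n-x)=s(x)$, the data satisfy \eqref{eq:even}, \eqref{eq:quad},
\eqref{eq:refl} and $\beta(0)=-1/d$. For integers $-n<k<0$, \eqref{eq:shift}
gives $F(k+n)=(-1)^kF(k)$, and $s$ obeys the same rule. So the formula for
$\beta(k)$ remains valid for these $k$.

\begin{lemma}\label{lem:half}
The data \eqref{eq:solution} satisfy \eqref{eq:cubic} for $0\le h<g<n$.
\end{lemma}

\begin{proof}
Put $m=n-g$, $w=g/2-h$ and $\zeta=s(h)/s(g-h)=e^{-\pi imw/n}$. Since
$s(g-k)/s(k)=s(g)(-1)^ke^{\pi igk/n}$, we must show that
\[
 \Sigma:=\sum_{k=0}^{n-1}(-1)^ke^{2\pi ikw/n}F(k)F(g-k)
 =\sqrt n\,\zeta F(g)F(m+h)\cdot
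 \begin{cases}F(n-h),&h>0,\\ F(0),&h=0.\end{cases}
\]
The product $F(z)F(g-z)=P_{\Omega+m}(z-g/2)$ is holomorphic for
$g-\omega_1<\re z<\omega_1$. Thus, in the strip
$-\frac12\le\re z\le n-\frac12$, the only poles of
\[
 H(z)=\frac{\pi e^{2\pi izw/n}}{\sin\pi z}\,F(z)F(g-z)
\]
are $0,\dots,n-1$, and their residues add up to $\Sigma$. We integrate
$H/2\pi i$ around a tall rectangle in this strip.

For the vertical sides, put $A=\pi z/\omega_1$ and $B=\pi(z+m)/\omega_1$. By
\eqref{eq:shift},
\begin{align*}
 F(z)F(g-z)&=-4\sin(A+\pi z)\sin B\;P_m(z+m/2),\\
 (-1)^mF(z+n)F(g-z-n)&=-4\sin A\sin(B+\pi z)\;P_m(z+m/2).
\end{align*}
Since $e^{2\pi iw}=(-1)^g$, the addition formula gives
\[
 H(z+n)-H(z)=4\pi\sin\frac{\pi m}{\omega_1}\;e^{2\pi izw/n}P_m(z+m/2).
\]
The right side is holomorphic for $-m<\re z<0$, so the line $\re z=-1/2$ may
be moved to $\re z=-m/2$. By Lemma~\ref{lem:integral} with $t=m$, the vertical
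sides contribute
\[
 2\sqrt n\,\zeta\sin\frac{\pi m}{\omega_1}\,\gamma(m)P_{\Omega-m}(w)
 =\sqrt n\,\zeta F(g)F(m+h)F(n-h).
\]

For the horizontal sides, \eqref{eq:asym} gives
$H(z)\sim\mp2\pi i\,e^{\pm\pi img/2n}e^{\pi i(2w\pm g)z/n}$ as
$\im z\to\pm\infty$. Here $2w+g>0$ and $2w-g=-2h$. So the top contributes
nothing, and the bottom contributes $0$ if $h>0$ and $n\zeta$ if $h=0$. In the
latter case use $F(g)F(m)=1$ and $F(n)+\sqrt n=F(0)$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
For every $n\ge1$, the data \eqref{eq:solution}, with
$c=\beta(0)/\sum_g\beta(g)$, solve the TPE system for $C_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction} it suffices to prove \eqref{eq:cubic} for
$0<g<n$. Write it as $L_g(h)=M_g(h)$, and put $e_g=L_g-M_g$. Fourier inversion
and the substitution $h=g+j$ give, respectively,
\[
 \hat L_g(k)=n\beta(g-k)b(k)=n\beta(g)\pr gk M_{-g}(-k),\qquad
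 \hat M_g(k)=n\beta(g)\pr gk L_{-g}(-k).
\]
The second equality uses \eqref{eq:refl} and $a(g-k)=a(g)a(k)\pr gk$. Hence
\[
 \hat e_g(k)=-n\beta(g)\pr gk\,e_{n-g}(-k).
\]
By Lemma~\ref{lem:half}, $e_g(h)=0$ for $0\le h<g$. By the same lemma for
$n-g$, $\hat e_g(-j)=0$ for $0\le j<n-g$. So the polynomial
$\sum_{h=g}^{n-1}e_g(h)X^{h-g}$, of degree less than $n-g$, has the $n-g$
distinct roots $e^{-2\pi ij/n}$. It is therefore zero.
\end{proof}

\begin{corollary}
For every $n\ge1$ there is a complex spherical category of type $C_n+n$ with
$\dim\varrho=d_-$, and a pseudo-unitary one with $\dim\varrho=d_+$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to this solution, and to its image under any
automorphism of $\mathbb C$ sending $d_-$ to $d_+$. In the second case the
dimensions $1$ and $d_+$ are the Frobenius--Perron dimensions.
\end{proof}

\section{Leavitt algebra notation for fusion categories}\label{sec:notation}

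\subsection{Frames}

A \emph{frame} of a nonzero unital $K$-algebra is a finite family $(X_i)$ that
is a basis of the algebra as a right module over itself. Equivalently, there
are elements $X_i'$, necessarily unique, with $X_i'X_j=\delta_{i,j}$ and
$\sum_iX_iX_i'=1$. An element $y$ is determined by the products $yX_i$, and
these can be prescribed freely. Whether a family is a frame is unaffected by
applying an invertible scalar matrix, by multiplying a member on the right by
a unit, or by replacing a member $X$ with the products $XY$, where $Y$ runs
through a frame.

The Leavitt algebra $\cL$ is the universal algebra with a frame
$(S_g,T_g)_{g\in G}$. A unital homomorphism out of $\cL$ is thus the same as a
frame of the target with this index set. The algebra $\cL$ is spanned by
products of a word in unprimed letters and a word in primed letters. It acts
on the span of the infinite unprimed words by prefixing and deleting letters.
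This shows that $\cL\ne0$ and that the unprimed letters generate a free
algebra.

\subsection{The algebra of a category}

Let $\cC$ be a fusion category of type $G+n$, which we may take to be strict.
Identify each morphism $f\colon\varrho^m\to\varrho^{m+k}$ with
$f\otimes1_\varrho$. As tensoring with $\varrho$ is faithful, all such
morphisms lie in the algebra
\[
 \cO=\bigoplus_{k\in\mathbb Z}\varinjlim_m\Hom(\varrho^m,\varrho^{m+k}),
\]
whose product is composition. Choose isomorphisms
$\ell_g\colon g\otimes\varrho\to\varrho$ and
$r_g\colon\varrho\to\varrho\otimes g$, each unique up to a scalar. Put
\[
 \rho(f)=1_\varrho\otimes f,\qquad
 \alpha_g(f)=(\ell_g\otimes1)(1_g\otimes f)(\ell_g^{-1}\otimes1),\qquad
 U_g=(1_\varrho\otimes\ell_g)(r_g\otimes1_\varrho).
\]
Then $\rho$ is an endomorphism of $\cO$ and $U_g$ is a unit in
$\End(\varrho^2)$. The automorphism $\alpha_g$ does not depend on the choice
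of $\ell_g$, so $\alpha$ is an action of $G$. The interchange law gives
\begin{equation}\label{eq:equiv}
 \alpha_g\rho=\rho,\qquad U_g\rho(x)=\rho(\alpha_gx)U_g\qquad(x\in\cO).
\end{equation}

Choose a nonzero $S_0\colon\one\to\varrho^2$ and a basis $(T_g)$ of
$V=\Hom(\varrho,\varrho^2)$, and put $S_g=\alpha_g(S_0)$. Then
$S_g=(\iota_g\otimes1)\ell_g^{-1}$ for a nonzero $\iota_g\colon g\to\varrho^2$.
So the fusion rule for $\varrho^2$ says that $(S_g,T_g)$ is a frame. By the
interchange law again,
\begin{equation}\label{eq:pentagon}
 \rho^2(x)=\Theta(x),\qquad\text{where}\quad
 \Theta(x):=\sum_gS_g\alpha_g(x)S_g'+\sum_gT_g\rho(x)T_g'.
\end{equation}
This is the form in which we use the pentagon equation. Finally,
$U_g\rho(S_0)=(1\otimes\iota_g)r_g$. Hence $\Hom(\varrho,\varrho^3)$ has the
two bases
\begin{equation}\label{eq:bases}
 \{S_g\}\cup\{T_iT_j\}\qquad\text{and}\qquad
 \{U_g\rho(S_0)\}\cup\{\rho(T_i)T_j\},
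\end{equation}
while $\Hom(\one,\varrho^3)=VS_0$.

\section{Associativity coefficients}\label{sec:coefficients}

\subsection{Three group actions}

We keep the category $\cC$. Scale $r_g$ so that $U_gS_0=S_0$. Since $\ell_g$
and $r_g$ are unique up to scalars, $U_gU_h$ is a multiple of $U_{g+h}$ and
$\alpha_h(U_g)$ is a multiple of $U_g$. Thus
\[
 U_gU_h=U_{g+h},\qquad \alpha_h(U_g)=\chi(g,h)^{-1}U_g,\qquad
 U_gS_h=\chi(g,h)S_h
\]
for a bicharacter $\chi$. The group acts on $V$ by $\alpha_g$ and by left
multiplication by $U_g$. A third action is defined by
$(1\otimes r_g)v=(Y_gv\otimes1_g)r_g$. It satisfies the first of the relations
\begin{equation}\label{eq:third}
 \rho(U_g)v=(Y_gv)U_g,\qquad \rho(U_g)S_h\in KS_{h-g},
\end{equation}
and the second holds because $(1\otimes r_g)\iota_h$ factors through
$\iota_{h-g}\otimes1_g$.

\begin{lemma}\label{lem:actions}
The bicharacter $\chi$ is nondegenerate and symmetric. The basis of $V$ can be
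chosen so that
\begin{equation}\label{eq:actions}
 \alpha_gS_h=S_{g+h},\quad \alpha_gT_h=\pr gh T_h,\quad
 U_gS_h=\pr gh S_h,\quad U_gT_h=T_{h-g},
\end{equation}
and $Y_gT_h=\frac{a(g+h)}{a(h)}T_{g+h}$ for a function
$a\colon G\to K^\times$ satisfying \eqref{eq:quad}.
\end{lemma}

\begin{proof}
Suppose that $h\ne0$ and $\chi(\cdot,h)=1$. Identify the $n$-th roots of unity
in $\overline K$ with the complex ones, and let $t\in\mathbb C$ be the
resulting (Brauer) character value of $\alpha_h$ on $V$. On
$\Hom(\varrho,\varrho^3)$, the first basis in \eqref{eq:bases} gives the value
$0+t^2$ and the second gives $n+nt$. So $t$ is a Galois conjugate of $d_+>n$.
This is impossible for a sum of $n$ roots of unity.

Thus $\chi$ is nondegenerate and all characters of $G$ take values in $K$.
Multiplication by $U_g$ multiplies the character of an $\alpha$-eigenvector by
$\chi(g,\cdot)^{-1}$. Hence $V$ contains an $\alpha$-invariant $T_0\ne0$. The
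vectors $T_h=U_{-h}T_0$ have the $n$ distinct characters $\chi(h,\cdot)$, so
they form a basis.

By \eqref{eq:equiv} and \eqref{eq:third}, we have
$\alpha_hY_g=\chi(g,h)Y_g\alpha_h$ and $Y_gU_h=\chi(g,h)U_hY_g$ on $V$. The
first relation gives $Y_gT_0=a(g)T_g$ for some $a(g)\ne0$. The second then
gives $Y_gT_h=a(g)\chi(g,h)^{-1}T_{g+h}$. Now $Y_gY_hT_0=Y_{g+h}T_0$ is
\eqref{eq:quad}, which forces $\chi$ to be symmetric.
\end{proof}

\subsection{Normal form}

We use $\hat T_g$ and $R$ from \eqref{eq:R}, and put
\[
 \hat S_k=\sum_g\pr g{-k}S_g,\qquad
 Q_{s,k}=\sum_m a(m)\pr m{-s}T_{m+k}T_{-m}.
\]

\begin{definition}
Fix a nondegenerate symmetric bicharacter, a function $a\colon G\to K^\times$
satisfying \eqref{eq:quad}, scalars $d,c\in K^\times$ and $\lambda\in K$, and
a function $b\colon G\to K$. A \emph{model} for these data is a nonzero algebra
with a frame $(S_g,T_g)$, a $G$-action $\alpha$, elements $U_g$ and a unital
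endomorphism $\rho$ that satisfy \eqref{eq:equiv}, \eqref{eq:actions} and
\begin{align}
 \rho(S_{-k})&=\Bigl(\frac1d\hat S_k+Q_{0,k}\Bigr)U_k,\label{eq:A}\\
 \rho(v)S_k&=\alpha_k(Rv)S_k
   \qquad(v\in V=\operatorname{span}\{T_g\}),\label{eq:B}\\
 \rho(T_g)T_k&=\pr gk\Bigl(\lambda\hat S_k
   +\sum_ma(m)b(g+m)T_{m+k}T_{-m}\Bigr).\label{eq:C}
\end{align}
\end{definition}

\begin{proposition}\label{prop:normal}
For every fusion category of type $G+n$, the algebra $\cO$ is a model after
$S_0$ is rescaled.
\end{proposition}

\begin{proof}
By \eqref{eq:equiv} it suffices to obtain \eqref{eq:A}--\eqref{eq:C} for $k=0$.
The $\alpha$-invariant elements of $\Hom(\varrho,\varrho^3)$ are
\[
 [e,f]=e\hat S_0+\sum_mf(m)\,a(m)T_mT_{-m}\qquad(e\in K,\ f\colon G\to K).
\]
By \eqref{eq:third} and Lemma~\ref{lem:actions}, left multiplication by
$\rho(U_g)$ sends $a(m)T_mT_{-m}$ to $a(m+g)T_{m+g}T_{-m-g}$ and preserves the
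span of the $S_h$.

The element $\rho(S_0)$ is $\alpha$-invariant and fixed by every $\rho(U_g)$.
So it equals $[e,f]$ with $f$ constant. Since $S_0$ is a coevaluation, the
morphisms $S_0'\rho(S_0)=e$ and $T_0'\rho(S_0)=fT_0$ are nonzero, being
obtained from $S_0'$ and $T_0'$ by bending a leg. Rescale $S_0$ so that $f=1$,
and put $d=1/e$. This gives \eqref{eq:A}, and shows also that
$\rho(U_g)\hat S_0=\hat S_0$.

Next write $\rho(T_0)T_0=[\lambda,b]$. Multiplying on the left by
$\rho(U_{-g})$ gives \eqref{eq:C}.

Finally, $\rho(T_0)S_0=vS_0$ for a nonzero $v\in V$, which is fixed by every
$U_g$ by \eqref{eq:equiv}. So $v=\hat T_0/(nc)$ for some $c\in K^\times$.
Multiplying by $\rho(U_{-g})$ gives
$\rho(T_g)S_0=(Y_{-g}v)S_0=(RT_g)S_0$, which is \eqref{eq:B}.
\end{proof}

\section{Evaluating the pentagon equations}\label{sec:pentagon}

\subsection{Three relations}

In a model, define $\Theta$ as in \eqref{eq:pentagon}. It is a unital
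endomorphism, with $\Theta(x)S_g=S_g\alpha_g(x)$ and
$\Theta(x)T_g=T_g\rho(x)$. The equality $\rho^2=\Theta$ implies, for $v\in V$
and $k\in G$,
\begin{align}
 \rho\bigl(\rho(v)S_0\bigr)&=\Theta(v)\rho(S_0),\tag{I}\label{eq:I}\\
 \rho\bigl(\rho(v)T_k\bigr)S_0&=\Theta(v)\rho(T_k)S_0,\tag{II}\label{eq:II}\\
 \rho\bigl(\rho(v)T_k\bigr)T_0&=\Theta(v)\rho(T_k)T_0.\tag{III}\label{eq:III}
\end{align}

\begin{proposition}\label{prop:three}
A model satisfies \eqref{eq:I}--\eqref{eq:III} if and only if $\lambda=c/d$
and $(d,c,\chi,a,\beta)$ solves the TPE system, where $\beta=ab$.
\end{proposition}

\begin{proof}
We expand in the linearly independent elements
\[
 A_i=\hat S_iT_{-i},\qquad B_l=T_l\hat S_{-l},\qquad
 C_{m,i}=T_{m+i}T_{-m}T_{-i}.
\]
Note that $\Theta(T_g)\hat S_0=A_{-g}$. By \eqref{eq:B}, if
$Rv=\sum_lf(l)T_l$ then $\rho(v)\hat S_0=\sum_lf(l)B_l$. The Fourier transform
of \eqref{eq:C} is
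\begin{equation}\label{eq:Chat}
 \rho(\hat T_g)T_k=n\lambda\,\delta_s\hat S_k+\hat b(s)Q_{s,k},\qquad s=g+k.
\end{equation}

\smallskip\noindent\emph{Relation \eqref{eq:I}.}
Take $v=a(g)T_g$. The left side is $\rho(\hat T_g)\rho(S_0)/(nc)$, and the
right side is
$a(g)\bigl(A_{-g}/d+\sum_la(l)T_l\rho(T_g)T_{-l}\bigr)$. By
Lemma~\ref{lem:gauss} and \eqref{eq:quad}, they equal, respectively,
\begin{gather*}
 \frac{\lambda a(-g)}c\,A_{-g}+\frac\sigma{n^2c^2d}\sum_la(g+l)B_l
 +\sum_{i,m}a(i)a(g+i+m)\frac{\hat b(g+i)}{nc\,a(g+i)}\,C_{m,i},\\
 \frac{a(g)}d\,A_{-g}+\lambda\sum_la(g+l)B_l
 +\sum_{i,m}a(i)a(g+i+m)\,b(g+i)\,C_{m,i}.
\end{gather*}
So \eqref{eq:I} is equivalent to $\lambda=c/d$ together with \eqref{eq:even},
\eqref{eq:gauss} and \eqref{eq:fourier}. Assume these from now on.

In the other two relations take $v=\hat T_g/(nc)$ and $s=g+k$. By
\eqref{eq:Chat} and \eqref{eq:A},
\begin{equation}\label{eq:common}
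 \rho\bigl(\rho(v)T_k\bigr)=\frac{\delta_s}d\sum_j\pr jk
 \Bigl(\frac1d\hat S_j+Q_{0,j}\Bigr)U_j+\beta(s)\rho(Q_{s,k}).
\end{equation}

\smallskip\noindent\emph{Relation \eqref{eq:II}.}
By \eqref{eq:B} and then \eqref{eq:Chat},
\[
 \rho(Q_{s,k})S_0
 =\frac1{nc}\sum_j\pr k{s+j}\,\rho(\hat T_{-s-j})T_jS_0
 =\sum_j\pr k{s+j}\Bigl(\frac{\delta_s}d\hat S_j+\beta(-s)Q_{-s,j}\Bigr)S_0.
\]
Since $U_jS_0=S_0$, the left side of \eqref{eq:II} is
\[
 \sum_j\pr k{s+j}\Bigl[\frac{\delta_s}d\Bigl(\frac1d+\beta(0)\Bigr)\hat S_j
 +\Bigl(\frac{\delta_s}d+\beta(s)\beta(-s)\Bigr)Q_{-s,j}\Bigr]S_0 .
\]
By Lemma~\ref{lem:gauss}, the right side is
\[
 (RT_k)(Rv)S_0
 =\frac1{n\,a(k)}\sum_{j,m}\pr{m+j}k\,a(g-m)T_{m+j}T_{-m}S_0
 =\frac{a(s)}n\sum_j\pr k{s+j}Q_{-s,j}S_0,
\]
where we used $a(g-m)=a(g)a(m)\pr gm$ and $a(g)=a(s)a(k)\pr sk$. So
\eqref{eq:II} is equivalent to $\beta(0)=-1/d$ together with \eqref{eq:refl}.
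Assume these as well.

\smallskip\noindent\emph{Relation \eqref{eq:III}.}
In sums over $i$ and $m$, write $u=k+m+i$. Apply \eqref{eq:C} to the inner
factor of $\rho(Q_{s,k})T_0$, and then \eqref{eq:B} and \eqref{eq:C} to the
outer one:
\begin{align*}
 \rho(Q_{s,k})T_0
 &=\sum_ha(h)\pr h{-s}\rho(T_{h+k})
   \Bigl(\frac cd\hat S_0+\sum_ia(i)b(i-h)T_iT_{-i}\Bigr)\\
 &=\frac{a(g)}{d\,a(s)}B_g+\sum_{i,t}\pr i{-g}\pr ts\beta(t)
   \Bigl(\frac cdA_i+\sum_ma(m)b(u-t)C_{m,i}\Bigr).
\end{align*}
In the first term, the sum over $h$ forces the index of $B$ to be $g$. In the
second, $t=i-h$ and $a(h)a(i)\pr hi=a(t)$. Fourier inversion in
\eqref{eq:fourier} gives $c\hat\beta(s)=b(-s)$. By \eqref{eq:common} and
$U_iT_0=T_{-i}$, the left side of \eqref{eq:III} is therefore
\[
 \frac{a(g)b(s)}dB_g+\sum_i\pr i{-g}
 \Bigl[\Bigl(\frac{\delta_s}d+\beta(s)b(-s)\Bigr)\frac{A_i}d
 +\sum_ma(m)\Bigl(\frac{\delta_s}d+\beta(s)\Gamma(u,s)\Bigr)C_{m,i}\Bigr].
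\]
The right side is
$\frac cd\Theta(v)\hat S_0+\sum_la(l)b(k+l)T_l\rho(v)T_{-l}$. By
\eqref{eq:Chat}, with $l=m+i$, it equals
\[
 \frac{a(g)b(s)}dB_g+\sum_i\pr i{-g}
 \Bigl[\frac1n\cdot\frac{A_i}d+\sum_ma(m)\,b(u)\beta(s-u)\,C_{m,i}\Bigr].
\]
The $A_i$ terms agree by \eqref{eq:refl}. So \eqref{eq:III} is equivalent to
\eqref{eq:star}. By Proposition~\ref{prop:reduction}, the conditions we have
collected are exactly the TPE system.
\end{proof}

Together with Proposition~\ref{prop:normal} and \eqref{eq:pentagon}, this
proves (i)$\Rightarrow$(iii) in Theorem~\ref{thm:main}. The implication
(ii)$\Rightarrow$(i) is trivial.

\subsection{Algebraic reconstruction}

Fix a solution of the TPE system and put $\lambda=c/d$. We make $\cL$ into a
model. Define $\alpha_g$ and $U_g$ by \eqref{eq:actions}, so that
$U_gU_h=U_{g+h}$ and $\alpha_h(U_g)=\pr g{-h}U_g$. Define the elements
$\rho(S_g)$ and $\rho(T_g)$ by \eqref{eq:A}--\eqref{eq:C}. By \eqref{eq:Chat},
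for $s\ne0$,
\begin{equation}\label{eq:blocks}
\begin{gathered}
 \rho(S_{-k})U_{-k}=\frac1d\hat S_k+Q_{0,k},\qquad
 \rho(\hat T_{-k})T_k=\frac{nc}d\bigl(\hat S_k-Q_{0,k}\bigr),\\
 \rho(\hat T_{s-k})T_k=nc\,\beta(s)Q_{s,k}.
\end{gathered}
\end{equation}
Now $1+1/d=d/n$ and $\beta(s)$ are nonzero, and $R$ is invertible. So the
\emph{right trees} below arise from the \emph{left trees} by an invertible
scalar matrix, which does not mix the two columns:
\[
\begin{array}{l|c|c}
 &\text{type }\rho&\text{type }\alpha_k\\ \hline
 \text{left trees}&S_g,\quad T_iT_j&T_iS_k\\
 \text{right trees}&\rho(S_g)U_g,\quad\rho(T_i)T_j&\rho(T_i)S_k
\end{array}
\]
The left trees form a frame. Hence so do the right trees, and so does
$(\rho(S_g),\rho(T_g))$. Thus $\rho$ extends to an endomorphism of $\cL$.

The identities \eqref{eq:equiv} compare homomorphisms, so they need only be
checked on $S_h$ and $T_h$. For $S_h$ they follow from
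$\rho(S_h)=U_h\rho(S_0)U_{-h}$ and the $\alpha$-invariance of $\rho(S_0)$. For
$T_h$ they follow from
\[
 \rho(T_h)S_k=\frac{\hat T_{h+k}S_k}{nc\,a(h)},\qquad
 \rho(T_h)T_k=\pr hkU_{-k}\rho(T_h)T_0,
\]
since $\alpha_g\hat T_j=\hat T_{j+g}$, $U_g\hat T_j=\pr gj\hat T_j$, and
$\rho(T_h)T_0$ is $\alpha$-invariant. So $\cL$ is a model, and it satisfies
\eqref{eq:I}--\eqref{eq:III} by Proposition~\ref{prop:three}.

\begin{lemma}\label{lem:closure}
We have $\rho^2=\Theta$ on $\cL$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the subalgebra on which $\rho^2$ and $\Theta$ agree. For
$v\in V$, the element $\rho^2(v)-\Theta(v)$ is $\alpha$-invariant and commutes
with every $U_g$. By \eqref{eq:I}--\eqref{eq:III} it annihilates $\rho(S_0)$,
$\rho(T_k)S_0$ and $\rho(T_k)T_0$. It therefore annihilates all right trees,
and $V\subset\mathcal A$.

Next let $x\in\mathcal A$. Using $\rho^2(x)=\Theta(x)$ and \eqref{eq:equiv},
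we find that $\Theta(\rho x)W=W\tau(x)$ for each left tree $W$ of type $\tau$,
and that $\rho^2(\rho x)W=W\tau(x)$ for each right tree $W$ of type $\tau$.
For example,
\[
 \rho^3(x)\rho(S_g)U_g=\rho\bigl(S_g\alpha_g(x)\bigr)U_g=\rho(S_g)U_g\rho(x).
\]
Each right tree is a scalar combination of left trees of its own type. So
$\Theta(\rho x)$ and $\rho^2(\rho x)$ agree on a frame, and
$\rho(x)\in\mathcal A$.

It follows that $\rho(T_0)T_k\in\mathcal A$, and then $\hat S_k\in\mathcal A$
by \eqref{eq:C}, since $\lambda\ne0$. The two endomorphisms thus agree on all
$S_g$ and $T_g$, and so they are equal.
\end{proof}

Consider the category whose objects are the composites of $\rho$ and the
$\alpha_g$. A morphism $\phi\to\psi$ is an element $x\in\cL$ with
$x\phi(y)=\psi(y)x$ for all $y$. This category is strict monoidal, with
$\phi\otimes\psi=\phi\psi$, $x\otimes1=x$ and $1_\phi\otimes x=\phi(x)$. Let
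$\cC$ be obtained from it by adjoining finite direct sums.

\begin{theorem}\label{thm:reconstruction}
The category $\cC$ is a spherical fusion category of type $G+n$, with
$\dim\rho=d$ and trivial Frobenius--Schur indicators.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv} and Lemma~\ref{lem:closure}, we have
$\alpha_g\rho=\rho\cong\rho\alpha_g$ and
$\rho^2\cong\bigoplus_g\alpha_g\oplus n\rho$.

\smallskip\noindent\emph{Duality.}
We have $S_0'\rho(S_0)=1/d$. By \eqref{eq:blocks},
$\frac dn\hat S_k=\rho(S_{-k})U_{-k}+\frac d{nc}\rho(\hat T_{-k})T_k$, so
$\rho(S_0')\hat S_k=n\delta_k/d$. Averaging over $k$ gives
$\rho(S_0')S_0=1/d$. Thus $\rho$ is self-dual, with coevaluation $S_0$ and
evaluation $dS_0'$, and $\cC$ is rigid.

\smallskip\noindent\emph{Simplicity.}
Let $x\in\Hom(\mathrm{id},\phi)$, where $\phi$ is $\rho$ or $\alpha_g$. For
large $N$, the element $p=xS_0^N$ lies in the free algebra on the unprimed
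letters, and
\[
 pS_0=\phi(S_0)p,\qquad x=\phi(S_0')^Np .
\]
If $\phi=\rho$, then $p=0$, because $\rho(S_0)$ has degree $2$. If
$\phi=\alpha_g$, then $pS_0^M=S_g^Mp$ for all $M$, so every word in $p$ is a
power of both $S_g$ and $S_0$. For $g\ne0$ this makes $p$ a scalar, hence
zero. For $g=0$ it makes $x$ a combination of powers of $S_0$ and powers of
$S_0'$, so that $x=T_0'xT_0$ is a scalar.

By duality, there are no nonzero morphisms between distinct objects among
$\rho$ and the $\alpha_g$. Moreover $\End(\alpha_g)=K$ and
$\End(\rho)\cong\Hom(\mathrm{id},\rho^2)=K$. Hence $\cC$ is a fusion category
of type $G+n$.

\smallskip\noindent\emph{Sphericality.}
On the full subcategory of powers of $\rho$, the self-duality makes the double
dual a strict monoidal functor $D$ that fixes the objects, $S_0$ and $S_0'$.
On $\Hom(\mathrm{id},\rho^3)=VS_0$ it is a full rotation of the three legs.
Rotation by one leg sends $vS_0$ to $\rho(v)S_0=(Rv)S_0$, and $R^3=1$. So $D$
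fixes $V$. It also fixes $S_gS_g'$, the unique idempotent in $\End(\rho^2)$
with image isomorphic to $\alpha_g\cong\alpha_g^{**}$. It therefore fixes
$S_g=d\,S_gS_g'\rho(S_0)\colon\rho\to\rho^3$.

Words in the $S_g$ and $T_g$ span every $\Hom(\mathrm{id},\rho^k)$, so by
duality $D$ is the identity functor. The resulting pivotal structure extends
to direct sums and summands, that is, to all of $\cC$. The left and right
dimensions of $\rho$ are both $dS_0'S_0=d$, and $\alpha_g\rho=\rho$ forces
those of $\alpha_g$ to be $1$. So $\cC$ is spherical. The indicator of $\rho$
is $1$ because rotation fixes the coevaluation $S_0$. If $2g=0$, then
$\alpha_g$ has identity maps as evaluation and coevaluation, so its indicator
equals its dimension, which is $1$.
\end{proof}

This proves (iii)$\Rightarrow$(ii).

\subsection{Unitary reconstruction}

It remains to prove the last assertion of Theorem~\ref{thm:main}. In any
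complex solution, $d$ is real, $|a|=1$, and $|c|^2=1/n$ by
Lemma~\ref{lem:gauss}. By \eqref{eq:refl} and $\beta(0)=-1/d$, the solution is
unitary exactly when $d>0$ and $n|\beta(s)|^2=1$ for all $s\ne0$.

Suppose that a model for this solution has an antilinear involution for which
the frame $(S_g,T_g)$ is orthogonal, with $T_g^*T_g=1$ and
$S_g^*S_g=\theta>0$. Then the elements $\hat S_k$ and $Q_{s,k}$ are
orthogonal, with squared norms $n\theta$ and $n$. The three elements in
\eqref{eq:blocks} therefore have squared norms
\begin{equation}\label{eq:norms}
 n\theta/d^2+n,\qquad n^2(\theta+1)/d^2,\qquad n^2|\beta(s)|^2,
\end{equation}
and the inner product of the first two is a multiple of $\theta/d-1$.

Let $\cC$ be a unitary category of type $G+n$. Then $\cO$ is a $*$-algebra,
and $\rho$ and $\alpha_g$ preserve $*$. Each $U_g$ is a multiple of a unitary
and has finite order, so it is unitary. Choosing $T_0$ to be an isometry in
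Lemma~\ref{lem:actions} puts us in the situation above. Since $\rho$ preserves
norms, the first and third numbers in \eqref{eq:norms} equal $\theta$ and $n$.
Hence $nd=d^2-n>0$ and $n|\beta(s)|^2=1$, and the solution is unitary.

Conversely, given a unitary solution, define an involution on $\cL$ by
$S_g^*=dS_g'$ and $T_g^*=T_g'$, so that $\theta=d$. Then each $\alpha_g$
preserves $*$, and $U_g$ and $R$ are unitary. The elements in
\eqref{eq:blocks} are orthogonal, with squared norms $d$, $n$ and $n$.
Together with \eqref{eq:B}, this shows that $(\rho(S_g),\rho(T_g))$ is an
orthogonal frame with the same norms as $(S_g,T_g)$. So $\rho$ preserves $*$.
Thus $*$ is a monoidal adjoint on the category of
Theorem~\ref{thm:reconstruction}, and every object is an orthogonal sum of
simple objects embedded by isometries. The category is therefore unitary. Its
spherical structure has positive dimensions, so it is the canonical one. This
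completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
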